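\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\HH{\mathbb{H}}
\newcommand\bH{\overline{\mathbb{H}}}
\newcommand\RR{\mathbb{R}}
\newcommand\sC{\mathscr{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\eps{\varepsilon}
\newcommand\tr{\operatorname{tr}}
\newcommand\jx{\langle x\rangle}
\newcommand\step[2]{\par\smallskip\noindent\textbf{Step #1} (#2).\ }

\begin{document}

\title[A short Schauder theory for degenerate-parabolic equations]{A short proof of the Schauder theorem for degenerate-parabolic equations with unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

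\begin{abstract}
Feehan and Pop showed that the Cauchy problem for a parabolic operator which degenerates along the boundary of a half-space, and whose H\"older continuous coefficients may grow linearly, is uniquely solvable in weighted H\"older spaces. We give a short proof of their theorem, with the explicit weight exponent $p=5$. The degenerate model operator is treated from first principles, by a quadratic barrier and a commutation identity. The only regularity result that we quote is the classical local Schauder estimate for uniformly parabolic operators with bounded coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Intro}
The Heston stochastic volatility model \cite{Heston} and the linearization of the porous medium equation at its free boundary \cite{DH,Koch} both lead to Cauchy problems of the form
\begin{equation}
\label{eq:Problem}
\begin{cases}
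Lu=f & \text{on } \HH_T,\\
u(0,\cdot)=g & \text{on } \bH.
\end{cases}
\end{equation}
Here $d\geq2$, $\HH:=\RR^{d-1}\times(0,\infty)$, $\HH_T:=(0,T)\times\HH$, and
\begin{equation}
\label{eq:Operator}
Lu:=u_t-x_d\tr(aD^2u)-b\cdot Du-cu.
\end{equation}
The diffusion vanishes on $\partial\HH$, where the drift points inward and no boundary condition is imposed, and the coefficients may be unbounded. Feehan and Pop \cite{FP} proved that \eqref{eq:Problem} is well-posed in H\"older spaces adapted to these two features. The purpose of this article is to give a simpler, self-contained proof.

\subsection{Summary of the result and the method}
The function spaces and the conditions on the coefficients are those of \cite{FP} and are recalled in Section \ref{sec:Spaces}.

\begin{thm}[Well-posedness in weighted H\"older spaces]
\label{thm:Main}
Let $(a,b,c)$ obey Assumption \ref{assump:Coeff}, and let $p=5$. For all $T>0$, $f\in\sC^\alpha_p(\bH_T)$ and $g\in\sC^{2+\alpha}_p(\bH)$, problem \eqref{eq:Problem} has exactly one solution $u\in\sC^{2+\alpha}(\bH_T)$, and
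\begin{equation}
\label{eq:Main}
\|u\|_{\sC^{2+\alpha}(\bH_T)}\leq C\left(\|f\|_{\sC^\alpha_p(\bH_T)}+\|g\|_{\sC^{2+\alpha}_p(\bH)}\right),
\end{equation}
where $C=C(K,\nu,\delta,d,\alpha,T)$. The estimate also holds with the stronger norm of $\sC^{2+\alpha}_0(\bH_T)$ on the left.
\end{thm}

This is \cite[Theorem 1.1]{FP}, where $p$ is an unspecified function of $\alpha$. Our proof rests on three observations.

First, a linear change of the variables $(t,x)$ turns the operator with coefficients frozen at a boundary point, and with $c$ dropped, into the model
\begin{equation}
\label{eq:Model}
L_\gamma:=\partial_t-x_d\Delta-\gamma\partial_{x_d},\qquad\gamma>0.
\end{equation}
All derivatives of a solution to $L_\gamma h=0$ can be bounded by the linear maximum principle. The tangential ones need only a quadratic barrier, and the normal ones then follow from the identity
\begin{equation}
\label{eq:Identity}
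L_{\gamma+1}(t\,h_{x_d}+h)=t\sum_{i<d}h_{x_ix_i}
\end{equation}
and its higher-order versions.

Second, the model is needed only for a \emph{pointwise} statement, namely a first-order Taylor expansion at one boundary point. In that statement, the error made by freezing the coefficients is controlled by the \emph{suprema} of $u$, $u_t$, $Du$ and $x_dD^2u$. One cutoff function of unit size therefore suffices, and the suprema are absorbed at the end in two lines.

Third, at a point $x$ far from the boundary, a linear rescaling by a factor of order $(1+|x|)^{-1}$ gives an operator with uniform bounds. The polynomial loss in the estimates can then be read off from the chain rule.

\subsection{Connections with earlier work}
The proof in \cite{FP} has five main components:
\begin{enumerate}
\item the full Schauder theory for constant coefficients, obtained by outlining the changes needed in \cite[Part I]{DH};
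\item interpolation inequalities for the cycloidal H\"older norms;
\item an iteration over an infinite sequence of cutoff functions;
\item a rederivation of the classical Schauder estimates which tracks their constants;
\item a parametrix built from a partition of unity.
\end{enumerate}
We use none of these. The first is replaced by Appendix \ref{app:Constant}, the second and third by the pointwise argument just described, the fourth by rescaling, and the fifth by the method of continuity for compactly supported perturbations of \eqref{eq:Model}. The tangential drift, which is regarded in \cite[Appendix A]{FP} as an obstruction to reaching the model \eqref{eq:Model}, disappears once the change of variables is allowed to involve $t$.

The Schauder theory for \eqref{eq:Model} is due to Daskalopoulos and Hamilton \cite{DH}, who estimate derivatives with barriers for a nonlinear differential inequality, and to Koch \cite{Koch}, who uses weighted Sobolev spaces and pointwise bounds for the fundamental solution. Epstein and Mazzeo \cite{EM} treat the related Kimura operators through detailed estimates of explicit kernels. No nonlinear barrier or kernel bound is needed here.

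Many of our tools come from earlier work. The plan of approximating by an affine function at the boundary and then rescaling the classical interior estimate is that of \cite{DH}. It has been carried out for elliptic equations in \cite{FPelliptic}, and for degenerate equations with Dirichlet data by Kim, Lee and Yun \cite{KLY} and by Jin, Tu, Xiong and Zheng \cite{JTXZ}. Gradient bounds by reflection are classical; see Brandt \cite{Brandt} and \cite[\S3.4]{GT}. Feehan and Pop used Brandt's method for tangential derivatives in the elliptic case \cite{FPelliptic}, where the normal derivative can be recovered from an ordinary differential equation. That article is the closest precedent for Lemma \ref{lem:Smoothing}. It is well known that normal differentiation raises $\gamma$ by one (see \cite{EM} and \cite[\S4.5.1]{Terenzi}), and in one space dimension \eqref{eq:Identity} amounts to a known derivative formula for Bessel semigroups \cite{Altman}. The exponential solutions in Appendix \ref{app:Constant} are characteristic functions of Heston type \cite{Heston}, and the splitting of the Duhamel integral is standard in semigroup proofs of Schauder estimates \cite{BP,Lunardi}. Finally, Lemmas \ref{lem:Vanishing} and \ref{lem:Max} are versions of results in \cite{DH,FP}, which we prove again. The ideas of truncating the coefficients and of paying for their growth with a polynomial weight are from \cite{FP}.

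\subsection{Outline of the article}
Section \ref{sec:Spaces} contains the definitions and states the classical estimate that we quote. Section \ref{sec:Proof} proves Theorem \ref{thm:Main}. It uses one fact about constant coefficients, Proposition \ref{prop:Taylor}, which is deduced in Appendix \ref{app:Constant} from the maximum principle.

\subsection{Notation and conventions}
We write $x=(x',y)$ with $y=x_d$, and $z=(t,x)$. A point $z_i$ has coordinates $(t_i,x^i)$ and height $y_i$. The norm $|z|$ is the \emph{Euclidean} norm on $\RR^{d+1}$, and $D$ is the gradient in $x$. We set
\[
\beta:=\alpha/2,\qquad \jx:=(1+|x|^2)^{1/2},\qquad \nabla u:=(u_t,Du),\qquad \cD u:=(u_t,Du,yD^2u),
\]
and $S_h:=\bH_T\cap\{y\leq h\}$. We fix a smooth function $\chi:\RR^d\to[0,1]$ equal to $1$ for $|x|\leq3/2$ and to $0$ for $|x|\geq2$. Unless stated otherwise, $C$ depends only on $K,\nu,\delta,d,\alpha,T$. The matrix $a$ is taken to be symmetric, which is no restriction.

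\section{Weighted H\"older spaces and conditions on the coefficients}
\label{sec:Spaces}

\subsection{Weighted H\"older spaces}
The cycloidal and parabolic distances are
\begin{align*}
s(z_1,z_2)&:=\frac{\sum_{i\leq d}|x_i^1-x_i^2|}{\sqrt{y_1}+\sqrt{y_2}+\sqrt{\sum_{i<d}|x_i^1-x_i^2|}}+\sqrt{|t_1-t_2|},\\
\rho(z_1,z_2)&:=\sum_{i\leq d}|x_i^1-x_i^2|+\sqrt{|t_1-t_2|}.
\end{align*}
Directly from the definition,
\begin{equation}
\label{eq:Distance}
\frac{|z_1-z_2|}{C\sqrt{y_1+y_2+|z_1-z_2|}}\leq s(z_1,z_2)\leq C|z_1-z_2|^{1/2}.
\end{equation}
Let $[v]_{s;E}$ and $[v]_{\rho;E}$ be the H\"older seminorms of exponent $\alpha$ on a set $E$ for these distances. The norm of $C^\alpha_\rho(E)$ is $\sup_E|v|+[v]_{\rho;E}$, and that of $C^{2+\alpha}_\rho(E)$ is the sum of the $C^\alpha_\rho(E)$ norms of $u,u_t,Du,D^2u$. For $q\geq0$, the weighted spaces on $\bH_T$ are the Banach spaces defined by the norms
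\begin{align*}
\|v\|_{\sC^\alpha}&:=\sup_{\bH_T}|v|+[v]_{s;S_1}+[v]_{\rho;\bH_T\cap\{y\geq1\}},\\
\|v\|_{\sC^\alpha_q}&:=\|(1+|x|)^qv\|_{\sC^\alpha},\\
\|u\|_{\sC^{2+\alpha}_q}&:=\|u\|_{\sC^\alpha_q}+\|\cD u\|_{\sC^\alpha_q}.
\end{align*}
Derivatives are taken in $\HH_T$, and $\cD u$ is extended to $\bH_T$ by continuity. The space $\sC^{2+\alpha}$ is defined like $\sC^{2+\alpha}_0$, but with $D^2u$ in place of $yD^2u$ on $\{y\geq1\}$. The spaces on $\bH$ consist of the functions independent of $t$.

\begin{rmk}[Elementary properties of the norms]
\label{rmk:Norms}
For a bounded function, only nearby pairs of points matter in $[\,\cdot\,]_{s;S_h}$ and $[\,\cdot\,]_\rho$. Moreover, $s$ and $\rho$ are comparable when $|z_1-z_2|$ is bounded and $y_1,y_2$ lie in a compact subinterval of $(0,\infty)$. Hence the level $y=1$ in the definition of $\sC^\alpha$ can be moved to any other positive level, with an equivalent norm. The space $\sC^\alpha$ is an algebra and, by \eqref{eq:Distance}, contains the bounded Lipschitz functions. In particular, the weighted spaces decrease as $q$ increases, and $\sC^{2+\alpha}_0$ embeds continuously in $\sC^{2+\alpha}$.
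\end{rmk}

\subsection{Conditions on the coefficients}
The coefficients are defined on $[0,\infty)\times\bH$, and the following is in force throughout.

\begin{assump}[Ellipticity, inward drift and local H\"older continuity]
\label{assump:Coeff}
For some positive constants $\delta,K,\nu$ and some $\alpha\in(0,1)$:
\begin{enumerate}
\item We have $c\leq K$ everywhere, and $b^d\geq\nu$ on $\{y=0\}$.
\item On $\{y\leq2\}$ we have $a\geq\delta I$, and each entry $\phi$ of $a,b,c$ obeys $|\phi|\leq K$ and $|\phi(z_1)-\phi(z_2)|\leq Ks(z_1,z_2)^\alpha$ whenever $s(z_1,z_2)\leq1$.
\item On $\{y\geq2\}$ we have $ya\geq\delta I$, and each entry $\phi$ of $ya,b,c$ obeys $|\phi(z_1)-\phi(z_2)|\leq K\rho(z_1,z_2)^\alpha$ whenever $\rho(z_1,z_2)\leq1$.
\end{enumerate}
\end{assump}

As in Remark \ref{rmk:Norms}, after a change of constants the restriction $s\leq1$ can be dropped from (2), and (3) holds on $\{y\geq1/2\}$. Moving upward from $\{y=2\}$ in unit steps gives
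\begin{equation}
\label{eq:Growth}
|ya|+|b|+|c|\leq C(1+|x|).
\end{equation}
It follows that the entries of $a,b,c$, divided by $1+|x|$, have $\sC^\alpha$ norm at most $C$. Therefore
\begin{equation}
\label{eq:Mapping}
\|(1+|x|)^{q-1}Lu\|_{\sC^\alpha}\leq C\|u\|_{\sC^{2+\alpha}_q}.
\end{equation}
Note that each model operator $L_\gamma$ obeys Assumption \ref{assump:Coeff}, with constants depending only on $\gamma$.

\subsection{The classical local estimate}
Let $J$ be a compact interval of length at least $1$ which contains $0$, and let $\tau_-$ be its left endpoint. Put
\[
Z_\theta:=\{(\tau,\xi)\in J\times\RR^d:|\tau|\leq\theta,\ |\xi|\leq\theta\}.
\]

\begin{thm}[Local Schauder estimate for uniformly parabolic operators]
\label{thm:Classical}
Let $M=\partial_\tau-\tr(\tilde aD^2)-\tilde b\cdot D-\tilde c$, where $\tilde a\geq\mu I$ for some $\mu>0$ and the coefficients have $C^\alpha_\rho(Z_1)$ norms at most $1/\mu$. Let $w\in C^{2+\alpha}_\rho(Z_1)$ and, if $\tau_-\geq-1$, suppose that $w(\tau_-,\cdot)$ is affine. Then
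\[
\|w\|_{C^{2+\alpha}_\rho(Z_{1/2})}\leq C(d,\alpha,\mu)\Big(\|Mw\|_{C^\alpha_\rho(Z_1)}+\sup_{Z_1}|w|\Big).
\]
\end{thm}

This is \cite[Chapter IV, Theorem 10.1]{LSU} in the case without lateral boundary. The usual term for the initial data is absent because the $C^{2+\alpha}$ norm of an affine function on the unit ball is bounded by a multiple of its supremum.

\section{A priori estimates and solvability of the Cauchy problem}
\label{sec:Proof}
We first prove the maximum principle, then estimate solutions near the boundary and away from it, and finally construct them. We call a function $u$ on $[t_1,t_2]\times\bH$ \emph{regular} if it is $C^{1,2}$ in the interior and both $u$ and $\cD u$ are continuous up to the boundary.

\subsection{Boundary behavior of regular functions}

\begin{lem}[Vanishing of the second-order terms]
\label{lem:Vanishing}
If $u$ is regular, then $yD^2u=0$ on $\{y=0\}$.
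\end{lem}

\begin{proof}
Let $x^0\in\partial\HH$. By the mean value theorem,
\[
u_{x_i}(t,x^0+\eps e_d+\eps e_j)-u_{x_i}(t,x^0+\eps e_d)=\eps u_{x_ix_j}(t,x^\eps)
\]
at a point $x^\eps$ of height between $\eps$ and $2\eps$. As $\eps\downarrow0$, we have $x^\eps\to x^0$ and the left-hand side tends to $0$.
\end{proof}

\subsection{The maximum principle and a weighted bound}

\begin{lem}[Maximum principle]
\label{lem:Max}
Let $u$ be regular on $[t_1,t_2]\times\bH$.
\begin{enumerate}
\item[(a)] Let $U$ be a bounded, relatively open subset of $\bH$, with relative boundary $\Gamma:=\bar U\setminus U$. If $Lu\leq0$ on $[t_1,t_2]\times U$, and $u\leq0$ on $\{t_1\}\times\bar U$ and on $[t_1,t_2]\times\Gamma$, then $u\leq0$ on $[t_1,t_2]\times U$.
\item[(b)] If $u$ is bounded and $q\in\RR$, then
\begin{equation}
\label{eq:Max}
\sup\jx^q|u|\leq C\big(\sup\jx^q|u(t_1,\cdot)|+\sup\jx^q|Lu|\big),
\end{equation}
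where $C$ also depends on $q$ and on an upper bound for $t_2-t_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $\eps>0$, the function $w:=u-\eps e^{(K+1)t}$ obeys $Lw<0$, and it is negative for $t=t_1$ and for $x\in\Gamma$. Suppose it has a zero in $[t_1,t_2]\times\bar U$, and take one with $t$ least. There $w_t\geq0$. If $y>0$, then $Dw=0$ and $D^2w\leq0$. If $y=0$, then $D_{x'}w=0$, $b^dw_y\leq0$ and, by Lemma \ref{lem:Vanishing}, $yD^2w=0$. In both cases $Lw\geq0$, a contradiction. Now let $\eps\downarrow0$.

(b) By \eqref{eq:Growth} and $c\leq K$, for $\lambda$ large we have $L(e^{\lambda(t-t_1)}\jx^m)\geq\jx^m$ for both $m=-q$ and $m=1$. Let $A$ be the sum in parentheses in \eqref{eq:Max}. Apply (a) on large half-balls to
\[
\pm u-e^{\lambda(t-t_1)}\big(A\jx^{-q}+\eps\jx\big),
\]
and let $\eps\downarrow0$.
\end{proof}

\subsection{A priori estimates near the boundary}
We derive the a priori estimates under the following normalization.

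\begin{hyp}
\label{hyp:u}
We have $T\geq1$. The function $u$ is bounded and regular on $\bH_T$, is locally of class $C^{2+\alpha}_\rho$ on $[0,T]\times\HH$, and vanishes at $t=0$. Moreover, $f:=Lu$ obeys $\|f\|_{\sC^\alpha_4}\leq1$, and
\[
N:=1+\sup_{S_2}\big(|u|+|\cD u|\big)<\infty.
\]
\end{hyp}

Under this hypothesis, \eqref{eq:Max} gives
\begin{equation}
\label{eq:Decay}
|u|\leq C\jx^{-4}\quad\text{on }\bH_T.
\end{equation}

\begin{thm}[Estimates in the boundary strip]
\label{thm:Boundary}
Assume Hypothesis \ref{hyp:u}. Then $[\cD u]_{s;S_1}\leq CN$, and $|\cD u|\leq C/y$ for $0<y\leq1$.
\end{thm}

\begin{proof}
We expand $u$ at boundary points and carry the information inward with Theorem \ref{thm:Classical}.

\step{1}{Taylor expansion at the boundary}
Let $\bar z=(\bar t,\bar x)\in[0,T]\times\partial\HH$, and let $\ell_{\bar z}(z):=u(\bar z)+\nabla u(\bar z)\cdot(z-\bar z)$. We claim that
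\begin{equation}
\label{eq:Taylor}
|u(z)-\ell_{\bar z}(z)|\leq CN|z-\bar z|^{1+\beta}\quad\text{for }z\in\bH_T\text{ with }|x-\bar x|\leq3/2.
\end{equation}
Put $v:=\chi(x-\bar x)u$ and $\bar L:=\partial_t-y\tr(a(\bar z)D^2)-b(\bar z)\cdot D$. For $|x-\bar x|\leq3/2$,
\[
\bar Lv=f+cu+\tr\big((a-a(\bar z))\,yD^2u\big)+(b-b(\bar z))\cdot Du.
\]
By \eqref{eq:Distance}, the functions $a,b,c,f$ differ there from their values at $\bar z$ by at most $C|z-\bar z|^\beta$. The same holds for $u$ with constant $CN$, because $|u|+|\nabla u|\leq N$ on $S_2$. For $|x-\bar x|\geq3/2$ we simply use $|\bar Lv|\leq CN$. Thus
\[
|\bar Lv(z)-\bar Lv(\bar z)|\leq CN|z-\bar z|^\beta\quad\text{on }\bH_T,
\]
and Proposition \ref{prop:Taylor} gives \eqref{eq:Taylor}.

Let $z_1,z_2$ be boundary points with $R:=|z_1-z_2|\leq1/2$. By \eqref{eq:Taylor}, the affine function $\ell_{z_1}-\ell_{z_2}$ is bounded by $CNR^{1+\beta}$ on $\bH_T\cap\{|z-z_1|\leq R\}$. This set contains a ball of radius $R/C$, so the gradient of $\ell_{z_1}-\ell_{z_2}$ is at most $CNR^\beta$. For $R>1/2$ that bound is trivial. In view of Lemma \ref{lem:Vanishing},
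\begin{equation}
\label{eq:Along}
|\cD u(z_1)-\cD u(z_2)|\leq CN|z_1-z_2|^\beta\quad\text{if }y_1=y_2=0.
\end{equation}

\step{2}{Rescaling the classical estimate}
Let $z_0\in S_1$ with $y_0>0$. Put $r:=y_0/2$ and
\[
W_\theta:=\{z\in\bH_T:|t-t_0|\leq\theta r,\ |x-x^0|\leq\theta r\}.
\]
Let $w:=u-\ell$, where $\ell$ is any affine function of $z$. The substitution $z=z_0+r\zeta$, with $\zeta=(\tau,\xi)$, identifies $W_\theta$ with $Z_\theta$ for an interval $J$ of length $T/r\geq1$. On $W_1$, the distance $s(z_1,z_2)$ is comparable to $\sqrt r\,\rho(\zeta_1,\zeta_2)$. For $\tilde w(\zeta):=w(z)/r$ we have
\[
\cD w=\big(\tilde w_\tau,D\tilde w,(2+\xi_d)D^2\tilde w\big)\quad\text{and}\quad Lw=M\tilde w,
\]
where $M$ has coefficients $(2+\xi_d)a$, $b$ and $rc$. Since $w(0,\cdot)$ is affine, Theorem \ref{thm:Classical} applies and gives
\begin{equation}
\label{eq:Whitney}
\sup_{W_{1/2}}|\cD w|+r^\beta[\cD w]_{s;W_{1/2}}
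\leq C\Big(\frac1r\sup_{W_1}|w|+\sup_{W_1}|Lw|+r^\beta[Lw]_{s;W_1}\Big).
\end{equation}
With $\ell=0$, this and \eqref{eq:Decay} give $|\cD u(z_0)|\leq C/y_0$.

Next let $\bar z$ be the projection of $z_0$ to $\{y=0\}$, and take $\ell=\ell_{\bar z}$. Points of $W_1$ obey $|x-\bar x|\leq3r\leq3/2$ and $|z-\bar z|\leq4r\leq2$, so $|w|\leq CNr^{1+\beta}$ on $W_1$ by \eqref{eq:Taylor}. Lemma \ref{lem:Vanishing} shows that $\cD w=\cD u-\cD u(\bar z)$ and that $Lw(\bar z)=0$. Furthermore,
\[
Lw=f-\ell_t+b\cdot D\ell+c\ell
\]
has $s$-seminorm at most $CN$ on $\bH_T\cap\{|z-\bar z|\leq2\}$. So the right-hand side of \eqref{eq:Whitney} is at most $CNr^\beta$, and
\begin{equation}
\label{eq:Inward}
|\cD u(z_0)-\cD u(\bar z)|\leq CNy_0^\beta,\qquad[\cD u]_{s;W_{1/2}}\leq CN.
\end{equation}

\step{3}{Arbitrary pairs of points}
Let $z,z_0\in S_1$ with $y\leq y_0$. If $|z-z_0|<y_0/4$, then $z\in W_{1/2}$ and the second bound in \eqref{eq:Inward} applies. Otherwise $y\leq y_0\leq4|z-z_0|$. We then pass through the projections of the two points to the boundary, and obtain from \eqref{eq:Inward}, \eqref{eq:Along} and \eqref{eq:Distance} that
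\[
|\cD u(z)-\cD u(z_0)|\leq CN|z-z_0|^\beta\leq CNs(z,z_0)^\alpha.\qedhere
\]
\end{proof}

\subsection{A priori estimates away from the boundary}

\begin{prop}[Interior estimate for unbounded coefficients]
\label{prop:Interior}
Assume Hypothesis \ref{hyp:u}. Then $V:=(u,\cD u)$ has norm at most $C$ in $C^\alpha_\rho(\bH_T\cap\{y\geq1\})$.
\end{prop}

\begin{proof}
Let $z_0\in\bH_T$ with $y_0\geq1$. Put $\Lambda:=1+|x^0|$ and $A:=y_0a(z_0)$, so that $\delta I\leq A\leq C\Lambda I$. For $\eps\in(0,1)$, let $r:=\eps/\Lambda$ and
\[
\Psi(\tau,\xi):=(t_0+r^2\tau,\ x^0+rA^{1/2}\xi),
\]
and let $J$ be the interval of those $\tau$ for which $t_0+r^2\tau\in[0,T]$. With $C$ independent of $\eps$,
\begin{equation}
\label{eq:Psi}
C^{-1}r\,\rho(\zeta_1,\zeta_2)\leq\rho(\Psi\zeta_1,\Psi\zeta_2)\leq C\eps\,\rho(\zeta_1,\zeta_2).
\end{equation}
For small $\eps$, the set $\Psi(Z_1)$ therefore has $\rho$-diameter at most $1/2$ and lies in $\{y\geq1/2\}$. The function $w:=u\circ\Psi$ solves $Mw=r^2f\circ\Psi$, where
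\[
\tilde a=A^{-1/2}\big((ya)\circ\Psi\big)A^{-1/2},\qquad\tilde b=rA^{-1/2}\,b\circ\Psi,\qquad\tilde c=r^2c\circ\Psi.
\]
These coefficients have $\rho$-seminorms at most $C\eps^\alpha$ on $Z_1$. Also $\tilde a(0)=I$, and $|\tilde b|+|\tilde c|\leq C$ by \eqref{eq:Growth}. Fix $\eps$, independently of $z_0$, so small that $\tilde a\geq I/2$ on $Z_1$.

On $\Psi(Z_1)$, the function $(1+|x|)^{-4}$ and its gradient are $O(\Lambda^{-4})$, so $f\circ\Psi$ has $C^\alpha_\rho(Z_1)$ norm at most $C\Lambda^{-4}$. Theorem \ref{thm:Classical} and \eqref{eq:Decay} give $\|w\|_{C^{2+\alpha}_\rho(Z_{1/2})}\leq C\Lambda^{-4}$. Passing from derivatives of $w$ to those of $u$ costs a factor of at most $Cr^{-2}\leq C\Lambda^2$, and multiplying by $y$ costs at most $C\Lambda$. Hence
\begin{equation}
\label{eq:Far}
\|V\circ\Psi\|_{C^\alpha_\rho(Z_{1/2})}\leq C\Lambda^{-1}\leq Cr.
\end{equation}
In particular, $|V|\leq C/(1+|x|)$ on $\{y\geq1\}$.

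Now take two points $z,z_0$ in $\bH_T\cap\{y\geq1\}$, labeled so that $|x^0|\leq|x|$. If $z\in\Psi(Z_{1/2})$, then \eqref{eq:Psi} and \eqref{eq:Far} give $|V(z)-V(z_0)|\leq Cr^{1-\alpha}\rho(z,z_0)^\alpha$. If not, then $\rho(z,z_0)\geq r/C$, and $|V(z)|+|V(z_0)|\leq Cr\leq C\rho(z,z_0)^\alpha$.
\end{proof}

\subsection{The global estimate and existence of solutions}

\begin{prop}[Global a priori estimate]
\label{prop:Global}
Assume Hypothesis \ref{hyp:u}. Then $u\in\sC^{2+\alpha}_0$ and $\|u\|_{\sC^{2+\alpha}_0}\leq C$.
\end{prop}

\begin{proof}
Let $\eps\in(0,1)$. Theorem \ref{thm:Boundary} and Proposition \ref{prop:Interior} give $|\cD u|\leq C/\eps$ for $y\geq\eps$, and
\[
|\cD u(t,x',y)|\leq|\cD u(t,x',\eps)|+CN\eps^\beta\quad\text{for }y\leq\eps.
\]
With \eqref{eq:Decay}, this yields $N\leq C/\eps+C\eps^\beta N$. Choosing $\eps$ small, we get $N\leq C$. Thus $[\cD u]_{s;S_1}\leq C$, and also $[u]_{s;S_1}\leq C$, because $|u|+|\nabla u|\leq C$ on $S_1$. Proposition \ref{prop:Interior} supplies the rest of the norm.
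\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Functions in $\sC^{2+\alpha}$ are bounded and regular, so uniqueness follows from \eqref{eq:Max}.

For existence we may assume $T\geq1$, extending $f$ by $f(T,\cdot)$ for later times if necessary. By \eqref{eq:Mapping}, $\|Lg\|_{\sC^\alpha_4}\leq C\|g\|_{\sC^{2+\alpha}_5}$. After subtracting $g$, it therefore suffices to solve $Lu=f$, for a given $f\in\sC^\alpha_4$, in the Banach space
\[
X:=\{u\in\sC^{2+\alpha}_0:u(0,\cdot)=0\}.
\]
The asserted estimate will then follow from Proposition \ref{prop:Global}, which by homogeneity gives
\begin{equation}
\label{eq:Apriori}
\|u\|_X\leq C\|Lu\|_{\sC^\alpha_4}\quad\text{whenever }u\in X\text{ and }Lu\in\sC^\alpha_4.
\end{equation}
By the Arzel\`a--Ascoli theorem, every bounded sequence in $X$ has a subsequence along which $u_n\to u$ and $\cD u_n\to\cD u$ locally uniformly on $\bH_T$, for some $u\in X$. For $R\geq1$, let $Y_R$ be the subspace of $\sC^\alpha_4$ consisting of the functions which vanish for $|x|\geq2R$.

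\step{1}{The model operator}
Let $F\in Y_R$. We solve $L_\nu u=F$ in $X$. Extend $F$ to be independent of $t$ for $t\leq0$ and for $t\geq T$, and by zero for $y<0$. Since its support is bounded in $x$, the seminorm $[F]_{s;\RR\times\bH}$ is finite. Let
\[
F_n(z):=\int F(z+\zeta/n)\,\eta(\zeta)\,d\zeta,
\]
where $\eta\geq0$ is a smooth mollifier with compact support in $\RR\times\HH$. Translating two points by the same vector of $\RR\times\HH$ does not increase $s$, so $[F_n]_{s;\bH_T}\leq[F]_{s;\RR\times\bH}$. The $F_n$ are smooth, vanish for $x$ outside a fixed ball, and converge to $F$ uniformly on $\bH_T$. As $s\leq\rho$ on $\{y\geq1\}$, they are bounded in $\sC^\alpha_4$.

Formula \eqref{eq:Duhamel} gives smooth solutions of $L_\nu u_n=F_n$ which vanish at $t=0$ and are bounded together with each of their $x$-derivatives. By the equation, $\cD u_n$ is bounded on $S_2$. Proposition \ref{prop:Global}, applied to $L_\nu$, now shows that the $u_n$ form a bounded sequence in $X$. A subsequential limit solves $L_\nu u=F$.

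\step{2}{Compactly supported perturbations}
Put $\chi_R(x):=\chi(x/R)$ and
\[
E_R:=\chi_R\,(L-L_\nu),\qquad L^\theta:=L_\nu+\theta E_R,\qquad0\leq\theta\leq1.
\]
The coefficients of $L^\theta$ are pointwise convex combinations of those of $L$ and $L_\nu$. Moreover, $|D\chi_R|\leq C/R$, while the quantities in \eqref{eq:Growth} are $O(R)$ for $|x|\leq2R+1$. Hence $L^\theta$ obeys Assumption \ref{assump:Coeff}, and so \eqref{eq:Apriori}, with constants independent of $\theta$ and $R$. By \eqref{eq:Mapping}, the operator $E_R:X\to Y_R$ is bounded.

Suppose that $L^\theta u=F$ is solvable in $X$ for every $F\in Y_R$. By \eqref{eq:Apriori}, the solution operator $G:Y_R\to X$ is well-defined and linear, with norm at most $C$. If $C\|E_R\|\,|\theta'-\theta|\leq1/2$, then
\[
u\mapsto G\big(F-(\theta'-\theta)E_Ru\big)
\]
is a contraction of $X$, and its fixed point solves $L^{\theta'}u=F$. Starting from Step 1, we reach $\theta=1$ in finitely many steps.

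\step{3}{Removing the cutoff}
Let $u_R\in X$ solve $(L_\nu+E_R)u_R=\chi_Rf$. Then $Lu_R=f$ for $|x|\leq R$, and
\[
\|u_R\|_X\leq C\|\chi_Rf\|_{\sC^\alpha_4}\leq C\|f\|_{\sC^\alpha_4},
\]
with $C$ independent of $R$. A subsequential limit as $R\to\infty$ lies in $X$ and solves $Lu=f$.
\end{proof}

\appendix

\section{Boundary expansions for operators with constant coefficients}
\label{app:Constant}
The only result of Section \ref{sec:Proof} used here is Lemma \ref{lem:Max}. The equation $L_\gamma h=0$ is invariant under translations in $(t,x')$, reflections in $x'$, and dilations $z\mapsto\lambda z$. All constants below are uniform for $\gamma$ in a compact subset of $(0,\infty)$.

\subsection{Derivative estimates for the model operator}

\begin{lem}[Smoothing]
\label{lem:Smoothing}
Let $h$ be smooth on $[0,2]\times\bH$ and bounded together with each of its $x$-derivatives. Suppose that $L_\gamma h=0$ and $|h(0,x)|\leq\jx$. Then, for all integers $n\geq0$ and all $\tau\in(0,2)$,
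\[
|D^nh|\leq C(n,\tau,d,\gamma)\jx\quad\text{on }[\tau,2]\times\bH.
\]
For $n=0$ one may take $\tau=0$.
\end{lem}

\begin{proof}
The case $n=0$ is \eqref{eq:Max} with $q=-1$.

\step{1}{Tangential derivatives}
Let $z_0\in(0,2]\times\bH$ and $0<r\leq t_0$, and put $Q:=[t_0-r,t_0]\times\{x\in\bH:|x-x^0|\leq r\}$. We claim that
\begin{equation}
\label{eq:Tangential}
|h_{x_i}(z_0)|\leq\frac Cr\sup_Q|h|,\qquad i<d.
\end{equation}
By invariance, we may assume that $i=1$, $r=1$, $z_0=(0,0,y_0)$ and $|h|\leq1$ on $Q$. The odd part
\[
w(t,x):=\tfrac12\big(h(t,x)-h(t,-x_1,x_2,\ldots,x_d)\big)
\]
solves $L_\gamma w=0$ and vanishes for $x_1=0$. Put $\kappa:=2/\gamma$, $A:=\kappa+\kappa^2+d-1$, and
\[
\Phi:=t^2+\big(t+\kappa(y-y_0)\big)^2+|x'|^2+Ax_1(1-x_1).
\]
Since $L_\gamma\big(t+\kappa(y-y_0)\big)=-1$, we find
\[
L_\gamma\Phi=2t-2\big(t+\kappa(y-y_0)\big)-2\kappa^2y-2(d-1)y+2Ay=2\kappa y_0\geq0.
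\]
The first three terms of $\Phi$ are a positive definite quadratic form in $z-z_0$, so $C\Phi\geq|z-z_0|^2$ for $0\leq x_1\leq1$. Thus $|w|\leq C\Phi$ at those points of $Q\cap\{x_1\geq0\}$ where $x_1=0$, $t=-1$ or $|x-x^0|=1$. By Lemma \ref{lem:Max}(a), the inequality holds on all of $Q\cap\{x_1\geq0\}$. Evaluate it at $(0,x^0+\eps e_1)$, divide by $\eps$, and let $\eps\downarrow0$. This gives $|h_{x_1}(z_0)|\leq CA$ and proves \eqref{eq:Tangential}.

Tangential derivatives of $h$ are again solutions. Applying \eqref{eq:Tangential} $n$ times with $r=\tau/n$ proves the lemma for $D_{x'}^nh$.

\step{2}{Normal derivatives}
Let $v$ be $h$ or any of its tangential derivatives, let $v_k:=\partial_y^kv$, and let $\Delta'$ be the Laplacian in $x'$. Differentiating $L_\gamma v=0$ gives $L_{\gamma+k}v_k=k\Delta'v_{k-1}$, where the right-hand side is zero for $k=0$. Since $L_{\gamma+k+1}v_k=L_{\gamma+k}v_k-v_{k+1}$, we obtain
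\begin{equation}
\label{eq:Commute}
L_{\gamma+k+1}\big((t-\tau)v_{k+1}+v_k\big)=(k+1)(t-\tau)\Delta'v_k+k\Delta'v_{k-1}.
\end{equation}
Suppose the lemma is known, for every $\tau$, for all derivatives of order at most $k$ in $y$ and of any order in $x'$. Then $v_k$ and the right-hand side of \eqref{eq:Commute} are bounded by $C\jx$ for $t\geq\tau$. Estimate \eqref{eq:Max}, for $L_{\gamma+k+1}$ on $[\tau,2]$ with $q=-1$, gives $(t-\tau)|v_{k+1}|\leq C\jx$. Replacing $\tau$ by $\tau/2$ completes the induction.
\end{proof}

\subsection{Solution of the model problem}
For $\xi=(\xi',\xi_d)\in\RR^d$ and $t\geq0$, let
\[
m:=\cosh(t|\xi'|)-i\xi_d\frac{\sinh(t|\xi'|)}{|\xi'|},\qquad\psi:=\frac{m_t}m,\qquad e_\xi(t,x):=m^{-\gamma}e^{i\xi'\cdot x'-y\psi}.
\]
The quotient in $m$ is read as $t$ when $\xi'=0$, and the power is the principal one. From $\psi_t=|\xi'|^2-\psi^2$ we get $L_\gamma e_\xi=0$, and clearly $e_\xi(0,x)=e^{i\xi\cdot x}$. Moreover,
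\[
\operatorname{Re}m\geq1,\qquad\operatorname{Re}\psi=\partial_t\log|m|\geq0,\qquad|\psi|\leq|\xi'|+|\xi_d|,
\]
so $|D^ne_\xi|\leq C_n|\xi|^n$ on $[0,\infty)\times\bH$. For real $\phi\in C^\infty_c(\RR^d)$, the function
\[
P_t\phi(x):=(2\pi)^{-d}\operatorname{Re}\int\hat\phi(\xi)e_\xi(t,x)\,d\xi
\]
is therefore a smooth solution of $L_\gamma h=0$ with initial value $\phi$, bounded together with each of its $x$-derivatives. Likewise, for $F\in C^\infty_c([0,T]\times\RR^d)$,
\begin{equation}
\label{eq:Duhamel}
v(t,\cdot)=\int_0^tP_{t-\sigma}F(\sigma,\cdot)\,d\sigma
\end{equation}
is a smooth solution of $L_\gamma v=F$ with $v(0,\cdot)=0$, and has the same boundedness property.

Set $P_t1:=1$. Let $\phi$ be the sum of a constant and a continuous, compactly supported function on $\bH$, and approximate it uniformly by functions $\phi_n\in\RR+C^\infty_c(\RR^d)$. By Lemma \ref{lem:Smoothing}, dilation, and the equation, the functions $P_t\phi_n$ converge locally uniformly for $t\geq0$, and so do all their derivatives for $t>0$. The limit does not depend on the approximation, and we denote it by $P_t\phi$.

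Formula \eqref{eq:Duhamel} then holds for every compactly supported regular function $v$ on $\bH_T$ with $v(0,\cdot)=0$, where $F:=L_\gamma v$. Indeed, if smooth functions $F_n$ converge uniformly to $F$, the corresponding solutions converge uniformly to $v$ by \eqref{eq:Max}.

Finally, let $x^0\in\partial\HH$ and $\lambda>0$, and suppose that $|\phi(x)|\leq(\lambda+|x-x^0|)^\beta$ on $\bH$. Then $h(t,x):=P_t\phi(x)$ obeys, for $|x-x^0|\leq\lambda$,
\begin{alignat}{2}
\label{eq:ScaledSup}
|h|&\leq C\lambda^\beta&\quad&\text{if }0\leq t\leq2\lambda,\\
\label{eq:ScaledDeriv}
|\nabla^kh|&\leq C\lambda^{\beta-k}&&\text{if }\lambda/2\leq t\leq2\lambda\text{ and }k\leq2.
\end{alignat}
For smooth $\phi$, apply Lemma \ref{lem:Smoothing} to $\frac12\lambda^{-\beta}h(\lambda t,x^0+\lambda x)$ and express the $t$-derivatives through the equation. The general case follows, since $|\phi_n|\leq2(\lambda+|x-x^0|)^\beta$ for large $n$.

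\subsection{The expansion at a boundary point}

\begin{prop}[Pointwise estimate for constant coefficients]
\label{prop:Taylor}
Let $\bar L=\partial_t-y\tr(aD^2)-b\cdot D$, where $a\geq\delta I$ and $b$ are constant, with entries bounded by $K$ and with $b^d\geq\nu$. Let $v$ be regular and compactly supported on $\bH_T$, with $v(0,\cdot)=0$. Suppose that $z_0\in[0,T]\times\partial\HH$, $N>0$, and
\[
|\bar Lv(z)-\bar Lv(z_0)|\leq N|z-z_0|^\beta\quad\text{on }\bH_T.
\]
Then
\[
|v(z)-v(z_0)-\nabla v(z_0)\cdot(z-z_0)|\leq CN|z-z_0|^{1+\beta}\quad\text{on }\bH_T.
\]
\end{prop}

\begin{proof}
We reduce to the model and split the Duhamel integral.

\step{1}{Change of variables}
The Gram--Schmidt process for the inner product $a$ gives a matrix $B$ with last row $e_d/a^{dd}$ and with $BaB^{\top}=I/a^{dd}$. The linear map
\[
(t,x)\mapsto\big(t,\ Bx+t\,((Bb)',0)\big)
\]
preserves $\bH_T$ and $\{y=0\}$, and it and its inverse have norm at most $C$. The new height is $y/a^{dd}$, and the chain rule turns $\bar L$ into $L_\gamma$ with $\gamma=b^d/a^{dd}\in[\nu/K,K/\delta]$. Such a map changes the statement only by constant factors. So we may assume that $\bar L=L_\gamma$ and, by homogeneity, that $N=1$.

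\step{2}{Splitting the integral}
Let $F:=L_\gamma v$ and $h_\sigma(t,\cdot):=P_{t-\sigma}\big(F(\sigma,\cdot)-F(z_0)\big)$ for $t\geq\sigma$. By \eqref{eq:Duhamel},
\[
v(z)=tF(z_0)+\int_0^th_\sigma(z)\,d\sigma,\qquad\text{where }|h_\sigma(\sigma,x)|\leq\big(|t_0-\sigma|+|x-x^0|\big)^\beta.
\]
For $\sigma<t_0$, write $\lambda:=t_0-\sigma$ and let $\ell_\sigma$ be the first-order Taylor polynomial of $h_\sigma$ at $z_0$. By \eqref{eq:ScaledDeriv}, we have $|\nabla^kh_\sigma|\leq C\lambda^{\beta-k}$ for $|z-z_0|\leq\lambda/2$ and $k\leq2$. Since $\beta>0$, the integral in
\[
\ell(z):=tF(z_0)+\int_0^{t_0}\ell_\sigma(z)\,d\sigma
\]
converges and defines an affine function.

Fix $z\in\bH_T$ with $r:=|z-z_0|>0$. We have three bounds:
\begin{alignat*}{2}
|h_\sigma(z)-\ell_\sigma(z)|&\leq Cr^2\lambda^{\beta-2}&\quad&\text{if }\sigma\leq t_0-2r,\\
|\ell_\sigma(z)|&\leq Cr\lambda^{\beta-1}&&\text{if }t_0-2r<\sigma<t_0,\\
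|h_\sigma(z)|&\leq Cr^\beta&&\text{if }t_0-2r<\sigma\leq t.
\end{alignat*}
The first two come from the derivative bounds above. The third is \eqref{eq:ScaledSup} with $2r$ in place of $\lambda$, because there $|t_0-\sigma|\leq2r$ and $t-\sigma\leq3r$. Integrating in $\sigma$, and using $0<\beta<1$, we get
\[
|v(z)-\ell(z)|\leq C\left(r^2\int_{2r}^\infty\lambda^{\beta-2}\,d\lambda+r\int_0^{2r}\lambda^{\beta-1}\,d\lambda+r^{1+\beta}\right)\leq Cr^{1+\beta}.
\]
As $v$ is $C^1$ on $\bH_T$, this forces $\ell$ to be its first-order Taylor polynomial at $z_0$.
\end{proof}

\end{document}
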